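\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Met}{\mathbf{cMet}_{\mathrm{ne}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pt}{pt}

\title{Classifying toposes for continuous theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an automatic continuity theorem for all complete continuous theories in a countable language: a functor from models to metric spaces which preserves directed colimits is continuous along indiscernible sequences. We use it to characterise the theories whose models are classified by a Grothendieck topos with a generic model, and those whose category of models is finitely concrete. Theories of pointed $\mathbb{R}$-trees have a classifying topos, while no theory of a $\mathrm{II}_1$ factor has one. We also obtain a version of Lascar's reconstruction theorem for metric structures.
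\end{abstract}

\maketitle

\section{Introduction}

Figueroa and van den Berg \cite{FvdB} showed that the semantics of continuous logic forms a hyperdoctrine which embeds into the subobjects of a Grothendieck topos. Metric structures can therefore be studied inside a topos. For classical logic topos theory offers something more: each theory has a topos of its own, whose points are the models of the theory. In this paper we ask to what extent the same is true for continuous logic.

Some obstructions are known. The points of a topos admit a faithful functor to sets which preserves directed colimits. Lieberman, Rosick\'y and Vasey \cite{LRV} proved that there is no such functor on Hilbert spaces with injective linear contractions. Chen and Trindade \cite{CT} then proved that, even when the morphisms are the isometric embeddings, every functor to sets which preserves directed colimits is essentially constant on the infinite-dimensional Hilbert spaces. Hamad \cite[Theorem 5.3]{Hamad} obtained constancy under more general hypotheses on the category, but only for functors equipped with comparison maps for ultraproducts. We know of no earlier result which describes the functors preserving directed colimits on the models of an arbitrary continuous theory.

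Our main result, Theorem \ref{main}, applies to every complete theory $T$ in a countable language. It says that a functor on the models of $T$ which preserves directed colimits is automatically continuous along indiscernible sequences. Nothing is assumed about ultraproducts, measurability or the size of the values of the functor. The theorem has three general consequences.
\begin{enumerate}
\item The category of models of $T$ has a faithful functor to sets preserving directed colimits if and only if distinct embeddings cannot be joined by walks along arbitrarily small indiscernible sequences (Theorem \ref{concrete}).
\item The theory $T$ has a classifying topos, with a generic model, if and only if its models are generated by \emph{robust} elements: those which are algebraic over every point of some ball (Theorem \ref{topos}).
\item If $T$ is $\aleph_0$-categorical and nearby embeddings are joined by short walks, then its category of models determines $T$ up to bi-interpretation (Theorem \ref{reconstruction}).
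\end{enumerate}
Section \ref{examples} applies these results to Banach spaces, metric spaces, probability algebras, $\mathrm{II}_1$ factors and $\mathbb{R}$-trees.

The idea of recovering a topology from directed colimits and from automorphisms which fix submodels goes back to Lascar \cite{Lascar}. He used it to reconstruct classical $G$-finite $\aleph_0$-categorical theories from their categories of models, and (3) is a metric counterpart of that result. Walks along indiscernible sequences are the usual way to describe Lascar strong types; see \cite{Hanson} for a recent account. Proving continuity by writing small elements as products of bounded length is familiar from \cite{RS}. The new ingredient here is the construction of a chain of models in Proposition \ref{chain}.

\section*{Notation}

\begin{itemize}
\item Throughout, $T$ is a complete theory in a countable, possibly many-sorted, language of continuous logic. Metrics and formulas take values in $[0,1]$, and models are metrically complete. Our references for continuous logic are \cite{BBHU, BU}.
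\item By $\Mod(T)$ we mean the category of models of $T$ and elementary embeddings.
\item We work in a model $\M$ which is $\kappa$-saturated and strongly $\kappa$-homogeneous, where $\kappa > 2^{2^{\aleph_0}}$. \emph{Small} means of size less than $\kappa$. We choose $\M$ so that any given models are small elementary submodels of it.
\item We write $a \equiv_C b$ if $a$ and $b$ have the same type over $C$. A \emph{global} type is a type over $\M$.
\item $\Met$ is the category of complete metric spaces of diameter at most 1 and non-expansive maps. We regard $\Sets$ as its full subcategory of spaces with distances in $\{0,1\}$.
\item If $\E$ is a Grothendieck topos, then $\pt(\E)$ is its category of points.
\end{itemize}

\section{Finitary functors and invariant types}

This section collects the standard material that we need.

The category $\Mod(T)$ has directed colimits, obtained by completing the union. Every model is the directed colimit of its separable elementary submodels. The category $\Met$ also has directed colimits. The images of the terms of a diagram are dense in its colimit, and $\Sets$ is closed under these colimits.

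\begin{defi}
A functor is \emph{finitary} if it preserves directed colimits. A category with directed colimits is \emph{finitely concrete} if it has a faithful finitary functor to $\Sets$.
\end{defi}

\begin{rema}\label{points}
Directed colimits of points of a Grothendieck topos $\E$ are computed objectwise. Hence $p \mapsto p^*U$ is finitary for every object $U$. Taking the coproduct over a generating set of objects shows that $\pt(\E)$ is finitely concrete. Abstract elementary classes are finitely concrete as well, by means of the underlying set.
\end{rema}

A global type $p$ is \emph{$B$-invariant} if it is fixed by $\Aut(\M/B)$. If $B$ is a small tuple and $B' \equiv B$, we write $p^{B'}$ for the image of $p$ under an automorphism sending $B$ to $B'$. This does not depend on the automorphism.

A \emph{Morley sequence} of $p$ over $B$ is a sequence $(u_i)$ in which $u_i$ realises $p|Bu_0\ldots u_{i-1}$. Such a sequence is indiscernible, and its type is determined by $p$. We call $(u_0,u_1)$ a \emph{Morley pair}, and $\tp(u_0,u_1)$ the \emph{Morley type} of $p$. The types $p$ and $p^{B'}$ have the same Morley type.

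We use two sources of invariant types. Every type over a small model $K$ has a global $K$-invariant extension, namely a coheir. Moreover, if $(c_i)_{i \in \mathbb{N}}$ is a sequence of tuples and $\U$ is an ultrafilter on $\mathbb{N}$, then $\lim_{i \to \U} \tp(c_i/\M)$ is invariant over the $c_i$. We fix a non-principal ultrafilter $\U$ on $\mathbb{N}$.

\section{Walks between embeddings}

In this section we fix a separable model $N$ and study its embeddings into $\M$. No functors are involved yet.

\subsection{Steps and walks}
Choose a dense sequence $(a_i)_{i \geq 1}$ in $N$. For sequences $c,c'$ of the same sorts as $(a_i)$ put
\[ d(c,c') = \sum_{i \geq 1} 2^{-i} d(c_i,c_i'). \]
A \emph{copy} of $N$ is an elementary embedding $f : N \to \M$. We identify it with the sequence $(f(a_i))$, so that the copies are the realisations of a complete type. If $K$ is a model, then $d(f,K)$ is the infimum of $d(f,c)$ over the sequences $c$ in $K$.

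The distance between two copies is a uniform limit of formulas. In particular it depends only on the type $s$ of the pair, and we denote it by $|s|$.

\begin{defi}
A pair of copies $(f_0,f_1)$ is a \emph{$\delta$-step} if $d(f_0,f_1) < \delta$ and the pair begins an infinite indiscernible sequence of copies. A \emph{$\delta$-walk of length $L$} is a sequence of copies $f_0,\ldots,f_L$ in which consecutive terms form $\delta$-steps. We write $f \sim_\delta f'$ if some $\delta$-walk joins $f$ to $f'$, and $f \approx f'$ if $f \sim_\delta f'$ for all $\delta > 0$.
\end{defi}

By compactness an indiscernible sequence can be reversed, so $\sim_\delta$ is an equivalence relation. Whether $f \sim_\delta f'$ holds depends only on $\tp(f,f')$, and not on the choice of $\M$. The relation $\approx$ does not depend on the choice of $(a_i)$ either.

\begin{lemm}\label{twosteps}
Let $K$ be a small model. If $f \equiv_K f'$ and $d(f,K) < \delta/2$, then $f \sim_\delta f'$.
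\end{lemm}

\begin{proof}
Let $q$ be a global $K$-invariant extension of $\tp(f/K)$, and let $(g_i)$ be a Morley sequence of $q$ over $Kff'$. Then $(f,g_0,g_1,\ldots)$ and $(f',g_0,g_1,\ldots)$ are Morley sequences over $K$, so they are indiscernible. Choose $c$ in $K$ with $d(f,c) < \delta/2$. The copies $f$, $f'$ and $g_0$ are at the same distance from $c$. Hence $f,g_0,f'$ is a $\delta$-walk.
\end{proof}

\subsection{A chain of models}
Given smaller and smaller steps, we would like to find a chain of models, converging to a copy, such that the $j$th step fixes the $j$th model. This asks too much, since the models fixed by different steps need not be compatible. We show instead that each step can be written as a composite of three moves, each of which fixes a late member of one chain.

\begin{defi}
Let $s$, $s^+$ and $t$ be types of pairs of copies. We say that $(s,s^+)$ \emph{spans} $t$ if there are copies $u',v',u'',v''$ with
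\[ \tp(u',v') = \tp(u'',v'') = s, \qquad \tp(v',v'') = s^+, \qquad \tp(u'',u') = t. \]
\end{defi}

By the triangle inequality, this implies $|s^+| \leq |t| + 2|s|$.

\begin{lemm}\label{level}
Let $B$ be a countable tuple, and let $p$ be a global $B$-invariant type of a copy, with Morley type $s$. Let $t$ be the type of a step. Then there are a countable tuple $B^+$ and global $B^+$-invariant types $r$ and $p^+$ with the following properties.
\begin{enumerate}
\item If $(u,B')$ realises $r|B^+$, then $B' \equiv B$ and $u$ realises $p^{B'}|B'$.
\item If $C \supseteq B^+$ is small, $(u,B')$ realises $r|C$ and $v$ realises $p^{B'}|CuB'$, then $v$ realises $p^+|C$.
\item If $s^+$ is the Morley type of $p^+$, then $(s,s^+)$ spans $t$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $u_*$ realise $p|B$. Choose copies $(u_i)_{i \in \mathbb{N}}$ with $\tp(u_i,u_k) = t$ whenever $i<k$. All copies have the same type, so we can choose $B_i$ with $(u_i,B_i) \equiv (u_*,B)$. Let $B^+$ list all the $u_i$ and $B_i$, and put
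\[ r = \lim_{i \to \U} \tp(u_i,B_i/\M). \]
This type is $B^+$-invariant. Its realisations have the same type as $(u_*,B)$ over the empty set, which gives (1).

We use (2) as the definition of $p^+$. For a given $C$, any two choices of $(u,B')$ are conjugate over $C$. An automorphism conjugating them also conjugates the corresponding types $p^{B'}$. So $\tp(v/C)$ does not depend on any choices. These types are compatible as $C$ grows, and hence define a global type $p^+$. An automorphism fixing $B^+$ fixes $r$ and carries the construction over $C$ to the construction over the image of $C$. Therefore $p^+$ is $B^+$-invariant.

For (3), apply the construction in (2) with $C = B^+$ to obtain $u',B',v'$. Then apply it with $C = B^+u'B'v'$ to obtain $u'',B'',v''$. The pair $(v',v'')$ is a Morley pair of $p^+$. By (1), the pairs $(u',v')$ and $(u'',v'')$ are Morley pairs of $p^{B'}$ and $p^{B''}$, so both have type $s$. Finally, for each $i$ we have
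\[ \tp(u_i,u') = \lim_{k \to \U} \tp(u_i,u_k) = t, \]
and so $\tp(u'',u') = \lim_{i \to \U} \tp(u_i,u') = t$.
\end{proof}

\begin{prop}\label{chain}
For each $j \in \mathbb{N}$ let $t_j$ be the type of a $4^{-j}$-step. Then there are separable models $K_0 \preceq K_1 \preceq \cdots \preceq \M$ and copies $f,f_0,f_1,\ldots$ such that, with $s_j = \tp(f,f_j)$, the following hold for all $j$:
\begin{enumerate}
\item $f \equiv_{K_j} f_j$;
\item $K_j$ contains a copy $w_j$ with $d(f,w_j) \leq 2 \cdot 4^{-j}$;
\item $(s_{j+1},s_j)$ spans $t_j$.
\end{enumerate}
\end{prop}

\begin{proof}
We first fix $m$ and arrange (1)--(3) for $j \leq m$. The invariant types are constructed downwards, and the models upwards.

Let $B_{m+1}$ be any copy and let $p_{m+1} = \tp(B_{m+1}/\M)$. Its Morley type $s_{m+1}$ satisfies $|s_{m+1}| = 0$. For $j = m,\ldots,0$, apply Lemma \ref{level} to $B_{j+1}$, $p_{j+1}$ and $t_j$, and call the results $B_j$, $r_j$ and $p_j$. Let $s_j$ be the Morley type of $p_j$. Then (3) holds for $j \leq m$. Since $|s_j| \leq 4^{-j} + 2|s_{j+1}|$, downward induction gives
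\[ |s_j| \leq 2 \cdot 4^{-j}. \]

Next we choose, for $j = 0,\ldots,m+1$, a tuple $B'_j \equiv B_j$, a realisation $w_j$ of $p_j^{B'_j}|B'_j$, and a separable model $K_j$ containing both. We start with $B_0' = B_0$ and any suitable $w_0$ and $K_0$. Given $K_j$, let $(w_{j+1},B'_{j+1})$ realise $r_j^{B'_j}|K_j$. Let $K_{j+1}$ be a separable model containing $K_j$, $w_{j+1}$ and $B'_{j+1}$. Part (1) of Lemma \ref{level} shows that $w_{j+1}$ and $B'_{j+1}$ are as required.

Write $p'_j$ for $p_j^{B'_j}$. Part (2) of the lemma, transported by an automorphism sending $B_j$ to $B'_j$, shows that every realisation of $p'_{j+1}|K_{j+1}$ realises $p'_j|K_j$. So if $f$ realises $p'_{m+1}|K_{m+1}$, then $f$ realises $p'_j|K_j$ for every $j \leq m+1$. Let $f_j$ realise $p'_j|K_jf$. Then $f \equiv_{K_j} f_j$. Both $(f,f_j)$ and $(w_j,f)$ are Morley pairs of $p'_j$, so both have type $s_j$. This gives (1) and (2) for $j \leq m$.

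Now let $m$ vary, and take the ultraproduct along $\U$ of all these data, including the four copies which witness each instance of (3). For a fixed $j$, the data are defined for all $m \geq j$. The ultraproducts of the models $K_j$ form an elementary chain in $\M^{\U}$. By {\L}o\'s's theorem, (1)--(3) hold there for every $j$.

These conditions are preserved if we replace the $K_j$ by an increasing sequence of separable elementary submodels containing the $w_j$. All the data then lie in a separable model, which we embed into $\M$.
\end{proof}

\section{Automatic continuity}

We now come to the main result of the paper.

\begin{theo}\label{main}
Let $F : \Mod(T) \to \Met$ be a finitary functor, let $N$ be a separable model, and let $x \in F(N)$. For every $\varepsilon > 0$ there is a $\delta > 0$ such that
\[ d\big(F(f)(x), F(f')(x)\big) \leq \varepsilon \]
for every $\delta$-step $(f,f')$ of copies of $N$.
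\end{theo}

\begin{proof}
Automorphisms of $\M$ act on $F(\M)$ by isometries. By homogeneity, the displayed distance therefore depends only on $s = \tp(f,f')$. We denote it by $\rho(s)$. If $(s,s^+)$ spans $t$, the triangle inequality gives $\rho(t) \leq \rho(s^+) + 2\rho(s)$.

Suppose that the theorem fails for $\varepsilon$. Then for each $j$ there is a $4^{-j}$-step whose type $t_j$ satisfies $\rho(t_j) > \varepsilon$. Take $K_j$, $f$, $f_j$ and $s_j$ as in Proposition \ref{chain}, and let $K$ be the closure of $\bigcup_j K_j$. This is the colimit of the chain. By part (2) of the proposition, $f$ factors through $K$.

Since $F$ is finitary, the images of the $F(K_j)$ are dense in $F(K)$. So for some $j_0$ there is a point $y$ in the image of $F(K_{j_0}) \to F(\M)$ with
\[ d\big(F(f)(x),y\big) \leq \varepsilon/6. \]
Let $j \geq j_0$. By part (1) there is a $\sigma \in \Aut(\M/K_j)$ with $\sigma f = f_j$. The isometry $F(\sigma)$ fixes $y$ and sends $F(f)(x)$ to $F(f_j)(x)$. Hence $\rho(s_j) \leq \varepsilon/3$. Part (3) now gives
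\[ \rho(t_{j_0}) \leq \rho(s_{j_0}) + 2\rho(s_{j_0+1}) \leq \varepsilon, \]
a contradiction.
\end{proof}

\begin{coro}\label{sets}
If $F : \Mod(T) \to \Sets$ is finitary, $N$ is separable and $x \in F(N)$, then there is a $\delta > 0$ such that $f \sim_\delta f'$ implies $F(f)(x) = F(f')(x)$.
\end{coro}

\begin{proof}
Take $\varepsilon = 1/2$ in Theorem \ref{main}.
\end{proof}

This corollary is sharp, because each relation $\sim_\delta$ comes from a finitary functor.

\begin{prop}\label{universal}
Let $N$ be separable and let $\delta > 0$. There are a finitary functor $D = D_{N,\delta} : \Mod(T) \to \Sets$, sending all morphisms to injections, and an element $x \in D(N)$ such that $D(f)(x) = D(f')(x)$ if and only if $f \sim_\delta f'$.
\end{prop}

\begin{proof}
For a model $M$, consider the types over $M$ of copies $f$ of $N$ with $d(f,M) < \delta/2$. By Lemma \ref{twosteps}, all realisations of one such type are related by $\sim_\delta$. Call two such types equivalent if their realisations are related by $\sim_\delta$, and let $D(M)$ be the set of equivalence classes.

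For $g : M \to M'$, let $D(g)$ send the class of $q$ to the class of any extension of $g(q)$ to $M'$. A realisation of such an extension also realises $g(q)$. It follows that $D(g)$ is well defined and injective, and that $D$ is a functor.

Suppose that $M$ is the directed colimit of models $M_i$. If $d(f,M) < \delta/2$, then $d(f,M_i) < \delta/2$ for some $i$. In that case the class of $\tp(f/M)$ is the image of the class of $\tp(f/M_i)$. So $D$ is finitary.

Finally, let $x$ be the class of the type over $N$ of the identity of $N$. Then $D(f)(x)$ is the class of $\tp(f/\M)$, which proves the last claim.
\end{proof}

\begin{theo}\label{concrete}
Two copies $f,f'$ of a separable model satisfy $F(f) = F(f')$ for all finitary functors $F : \Mod(T) \to \Sets$ if and only if $f \approx f'$. The category $\Mod(T)$ is finitely concrete if and only if $\approx$ is equality on the copies of every separable model.
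\end{theo}

\begin{proof}
The first statement follows from Corollary \ref{sets} and Proposition \ref{universal}. It shows that $\approx$ is equality whenever a faithful finitary functor exists.

Conversely, suppose that $\approx$ is equality. Let $D$ be the coproduct of the functors $D_{N,1/n}$, where $n \geq 1$ and $N$ runs through a set of representatives of the separable models. This functor is finitary. Let $g,g' : M \to M'$ be distinct, where we may take $M' \preceq \M$. There is an embedding $h : N \to M$ of one of the representatives with $gh \neq g'h$. Then $gh \not\sim_{1/n} g'h$ for some $n$. So $D(gh) \neq D(g'h)$, and hence $D(g) \neq D(g')$.
\end{proof}

\section{A topos for a continuous theory}

By Remark \ref{points}, Theorem \ref{concrete} gives a necessary condition for $\Mod(T)$ to be equivalent to the points of a topos. A classifying topos should also carry a generic model. In this section we determine exactly when such a topos exists.

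\subsection{Robust elements}
From now on we regard each model as equipped with its imaginary sorts. These include countable products of sorts, definable subsets, and quotients by definable pseudometrics. Adding them does not change $\Mod(T)$.

Recall that $b \in \dcl(C)$ if $b$ is fixed by $\Aut(\M/C)$, and that $b \in \acl(C)$ if the orbit of $b$ under this group is compact. The set $\acl(C)$ is the intersection of all small models containing $C$ (see \cite[Section 10]{BBHU}).

\begin{defi}\label{classifying}
A \emph{classifying topos} for $T$ consists of the following data:
\begin{enumerate}
\item a Grothendieck topos $\E$ and an equivalence $M \mapsto p_M$ from $\Mod(T)$ to $\pt(\E)$;
\item a family of objects $U_i$ of $\E$, imaginary sorts $S_i$, and maps $p_M^*U_i \to S_i(M)$ which are natural in $M$.
\end{enumerate}
We require that each model $M$ be the definable closure of the images of these maps.
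\end{defi}

The data in (2) play the part of the generic model. They are present, for instance, if $\E$ contains a pseudometric structure whose completed stalks give the equivalence in (1). We allow imaginary sorts so that the definition is invariant under bi-interpretation.

\begin{defi}
An element $b$ of a model $M$ is \emph{robust in $M$} if there are $a \in M$ and $\delta > 0$ such that $b \in \acl(a')$ for all $a' \in \M$ with $d(a,a') < \delta$. We write $R(M)$ for the many-sorted set of robust elements of $M$.
\end{defi}

Elementary embeddings preserve robustness, so $R$ is a functor. Elements of discrete sorts are robust. Moreover, $R(M)$ contains the algebraic closure of each of its finite subsets: one combines the finitely many witnesses $a$ into a tuple.

A \emph{basic set over $C$} is a non-empty set of the form $\{ y \in \M : \psi(y,c) < 1 \}$, where $\psi$ is a formula and $c$ is a finite tuple from $C$. Every model containing $C$ meets every basic set over $C$.

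\begin{lemm}\label{basic}
Let $C$ be a small set.
\begin{enumerate}
\item Each $a \in \dcl(C)$ lies in basic sets over $C$ of arbitrarily small diameter.
\item If every basic set over $C$ contains basic sets over $C$ of arbitrarily small diameter, then $\dcl(C)$ is a model.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), the conditions $y \equiv_C a$ and $d(y,a) \geq \varepsilon$ are inconsistent. Apply compactness and rescale the resulting formula.

For (2), let $O = \{\psi(y,c) < 1\}$ be basic over $C$. Choose $r<1$ such that $\{\psi(y,c) < r\}$ is non-empty. After rescaling, this set is basic too, and its closure lies in $O$. Inside it choose a decreasing sequence of basic sets over $C$ with diameters tending to 0. They converge to a point of $O$ which is fixed by $\Aut(\M/C)$. So $\dcl(C)$ meets $O$.

Now let $O = \{\psi(y,b) < 1\}$ be basic over $\dcl(C)$. Choose $r<1$ such that $\psi(y,b) < r$ has a solution. By (1), $b$ lies in a basic set $\{\chi(z,c) < 1\}$ over $C$ of arbitrarily small diameter. If this diameter is small enough, uniform continuity of $\psi$ shows that
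\[ \{ y : \textstyle\inf_z \max(\psi(y,z)/r, \chi(z,c)) < 1 \} \]
is contained in $O$. This is a basic set over $C$, so $\dcl(C)$ meets $O$. The Tarski--Vaught test now applies.
\end{proof}

We say that a finite tuple $c$ \emph{anchors} $b$ if there are a basic set $O$ over $c$ and a $\delta > 0$ such that $b \in \acl(a')$ whenever $d(a',O) < \delta$. This depends only on $\tp(c,b)$.

\begin{lemm}\label{anchor}
If $c$ anchors $b$, then $b \in \acl(c)$, and $b$ is robust in every model containing $c$. If $M = \dcl(C)$ is a model and $b \in R(M)$, then some finite tuple from $C$ anchors $b$.
\end{lemm}

\begin{proof}
A model containing $c$ contains a point $a$ of $O$. It therefore contains $b$, and $(a,\delta)$ witnesses that $b$ is robust in it. For the second statement, let $(a,\delta)$ witness that $b \in R(M)$. By Lemma \ref{basic}, $a$ lies in a basic set over $C$ of diameter less than $\delta/2$. The parameters of this set anchor $b$.
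\end{proof}

\subsection{Existence of classifying toposes}

\begin{theo}\label{topos}
The theory $T$ has a classifying topos if and only if $M = \dcl(R(M))$ for every model $M$.
\end{theo}

\begin{proof}
Suppose first that $T$ has a classifying topos. Let $b \in S_i(M)$ be the image of an element of $p_M^*U_i$. It suffices to show that $b$ is robust in $M$.

The functor $M \mapsto p_M^*U_i$ is finitary, so this element comes from some $x \in p_N^*U_i$ with $N \preceq M$ separable. Let $\iota : N \to \M$ be the inclusion, and take $\delta$ as in Corollary \ref{sets}. By naturality, $f \sim_\delta \iota$ implies $f(b) = b$. There are a finite tuple $a$ in $N$ and an $\eta > 0$ such that $d(\iota,K) < \delta/2$ for every model $K$ containing a tuple $a'$ with $d(a,a') < \eta$.

For such a small model $K$ and any $\sigma \in \Aut(\M/K)$, Lemma \ref{twosteps} gives $\sigma\iota \sim_\delta \iota$. So $\sigma(b) = b$, and hence $b \in K$. This shows that $b \in \acl(a')$ whenever $d(a,a') < \eta$, as required.

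Conversely, suppose that $M = \dcl(R(M))$ for all $M$. Consider the signature with a sort for each imaginary sort of $T$, and a relation symbol $P_q$ for each complete type $q$ of a finite tuple. Let $\mathbb{T}$ be the geometric theory with the following axioms.
\begin{enumerate}
\item Every finite tuple satisfies exactly one $P_q$. These relations are compatible with permuting, repeating and omitting variables. If $q$ says that $d(x,y) = 0$, then $P_q(x,y) \vdash x = y$.
\item If $q'(x,y)$ extends $q(x)$ and makes $y$ algebraic over $x$, then
\[ P_q(x) \vdash \exists y \, P_{q'}(x,y). \]
\item For a variable $y$ of any sort,
\[ \top \vdash_y \bigvee_{q} \exists x \, P_q(x,y), \]
where $q$ ranges over the types in which $x$ anchors $y$.
\item If $\varepsilon > 0$ and $q(x)$ implies that $\{y : \psi(y,x) < 1\}$ is non-empty, then
\[ P_q(x) \vdash \bigvee_{q'} \exists z \, P_{q'}(x,z). \]
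Here $q'$ ranges over the extensions of $q$ for which this set contains a basic set over $xz$ of diameter at most $\varepsilon$.
\end{enumerate}

Interpreting $P_q$ by ``has type $q$'' makes $R(M)$ a model of $\mathbb{T}$. Indeed, (1) is clear, (2) holds because $R(M)$ contains the algebraic closures of its finite subsets, and (3) follows from Lemma \ref{anchor}. For (4), the given basic set is open and contains a point of $M = \dcl(R(M))$. Apply Lemma \ref{basic}(1) to this point.

A homomorphism $R(M) \to R(M')$ is the same thing as a map which preserves types. Such a map extends uniquely to an elementary embedding between the definable closures. So $R$ is a full and faithful functor from $\Mod(T)$ to the models of $\mathbb{T}$.

To see that it is essentially surjective, let $A$ be a model of $\mathbb{T}$. By (1) and compactness we may regard $A$ as a small subset of $\M$, with each $P_q$ interpreted as before. By (4) and Lemma \ref{basic}(2), $M = \dcl(A)$ is a model of $T$. By (3) and Lemma \ref{anchor}, $A \subseteq R(M)$.

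Now let $b \in R(M)$. By Lemma \ref{anchor}, $b \in \acl(c)$ for a finite tuple $c$ from $A$. Let $X$ be the compact set of conjugates of $b$ over $c$, and let $u$ be a dense sequence in $X$. Then $u$ is an element of an imaginary sort, and it is algebraic over $c$. By (2), $A$ contains a conjugate $u'$ of $u$ over $c$. The sequence $u'$ is again dense in $X$, and a point of $X$ is determined by its distances to the terms of $u'$. So $b$ is the only realisation of $\tp(b/cu')$. Another application of (2) gives $b \in A$. Thus $A = R(M)$.

Let $\E$ be the classifying topos of the geometric theory $\mathbb{T}$ (see \cite[Chapter X]{MM}). Then $R$ induces an equivalence $\Mod(T) \simeq \pt(\E)$. The sorts of the generic model of $\mathbb{T}$, together with the inclusions $R(M) \subseteq M$, provide the remaining data.
\end{proof}

\section{Theories with short walks}

Theorem \ref{main} gives continuity only along indiscernible sequences. Some restriction of this kind is unavoidable. If $T$ is the theory of a compact structure with automorphism group the circle, then $\Mod(T)$ is just this abstract group, and it has many discontinuous actions. We now consider a condition under which the restriction disappears.

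\begin{defi}
The theory $T$ has \emph{short walks} if for each separable model $N$ there is an $L$ with the following property. For every $\delta > 0$ there is an $\eta > 0$ such that any two copies of $N$ at distance less than $\eta$ are joined by a $\delta$-walk of length at most $L$.
\end{defi}

\begin{prop}\label{continuous}
Suppose that $T$ has short walks. If $F : \Mod(T) \to \Met$ is finitary, $N$ is separable and $x \in F(N)$, then $f \mapsto F(f)(x)$ is uniformly continuous on the copies of $N$.
\end{prop}

\begin{proof}
Apply Theorem \ref{main} with $\varepsilon/L$ in place of $\varepsilon$.
\end{proof}

\begin{theo}\label{reconstruction}
Let $T$ be an $\aleph_0$-categorical theory with short walks whose models are not compact. Let $T'$ be any complete theory in a countable language. If $\Mod(T)$ and $\Mod(T')$ are equivalent categories, then $T'$ is $\aleph_0$-categorical and bi-interpretable with $T$.
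\end{theo}

\begin{proof}
Let $\Phi : \Mod(T) \to \Mod(T')$ be an equivalence. A model is separable if and only if its representable functor preserves $\aleph_1$-directed colimits. So if $N$ is the separable model of $T$, then $\Phi(N)$ is the only separable model of $T'$. It is not compact, since it has a proper elementary extension.

For each sort $S$ of $T'$, the functor $M \mapsto S(\Phi(M))$ is finitary and sends all morphisms to isometric embeddings. By Proposition \ref{continuous}, the group isomorphism $\Phi : \Aut(N) \to \Aut(\Phi(N))$ is continuous for the topologies of pointwise convergence. Both groups are Polish, so it is a homeomorphism. Ben Yaacov and Ka\"ichouh \cite{BK} proved that $\aleph_0$-categorical metric structures with topologically isomorphic automorphism groups are bi-interpretable.
\end{proof}

For the same class of theories, the criteria of the previous two sections coincide.

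\begin{theo}\label{dichotomy}
If $T$ is $\aleph_0$-categorical and has short walks, the following are equivalent:
\begin{enumerate}
\item $T$ has a classifying topos.
\item $\Mod(T)$ is equivalent to the category of points of a Grothendieck topos.
\item $\Mod(T)$ is finitely concrete.
\item Every model is the definable closure of its elements in discrete imaginary sorts.
\end{enumerate}
\end{theo}

\begin{proof}
The implication $(1) \Rightarrow (2)$ is trivial, $(2) \Rightarrow (3)$ is Remark \ref{points}, and $(4) \Rightarrow (1)$ follows from Theorem \ref{topos}.

Assume (3), and let $N$ be separable. We use the Ryll-Nardzewski theorem for continuous logic (\cite[Section 12]{BBHU}; see \cite{BK} for countable tuples). It says that the logic topology and the metric topology agree on the type spaces of $T$, and that the realisations of each type form a definable set. In particular, the copies of $N$ form an imaginary sort.

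Since $T$ has short walks, sufficiently close copies are related by $\sim_\delta$. So both $\sim_\delta$ and its complement are metrically open sets of types. Hence $\sim_\delta$ is definable, and its classes form a discrete imaginary sort.

Let $e_n \in N$ be the $\sim_{1/n}$-class of the inclusion of $N$. By Theorem \ref{concrete}, an automorphism of $\M$ which fixes every $e_n$ fixes $N$ pointwise. So $N = \dcl\{e_n : n \geq 1\}$. Every model is the union of its separable elementary submodels, and (4) follows.
\end{proof}

\section{Examples}\label{examples}

We now work out what the criteria say for some familiar theories.

\subsection{Banach spaces, metric spaces and probability algebras}
The theories of real Banach spaces, of metric spaces of diameter at most 1, and of probability algebras have model completions. These are the theories of the Gurarij space \cite{BH}, the Urysohn sphere \cite{Usv} and the atomless probability algebra \cite[Section 16]{BBHU}. All three are $\aleph_0$-categorical and eliminate quantifiers.

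\begin{prop}\label{three}
Each of these three theories has short walks, and any two copies $f,f'$ of its separable model satisfy $f \approx f'$.
\end{prop}

\begin{proof}
Once we have short walks, it suffices to join any two copies by a finite sequence of copies with arbitrarily small gaps.

\emph{The Gurarij space and the Urysohn sphere.} Let $D$ be the unit ball of $N^*$ in the first case, and the set of 1-Lipschitz functions $N \to [0,1]$ in the second. In both cases $D$ is convex.

A set $Q \subseteq D^I$ which projects onto $D$ in each coordinate determines the type of a family $(f_i)_{i \in I}$ of copies, by means of the formulas
\[ \Big\| \sum_i f_i(v_i) \Big\| = \sup_{\varphi \in Q} \Big| \sum_i \varphi_i(v_i) \Big| \quad \text{or} \quad d(f_i(a),f_k(b)) = \sup_{\varphi \in Q} |\varphi_i(a) - \varphi_k(b)|. \]
The type of a subfamily depends only on the corresponding projection of $Q$. Every pair $(f,f')$ arises in this way from a set $C \subseteq D^2$: restrict along $f$ and $f'$ the functionals of norm at most 1, or the 1-Lipschitz functions to $[0,1]$, on $\M$. Both projections of $C$ are onto, by the extension theorems of Hahn--Banach and McShane.

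For $A = \{a_1,\ldots,a_n\}$ put $|\varphi - \psi|_A = \max_{a \in A} |\varphi(a) - \psi(a)|$, and let
\[ C_\beta = \{ (\varphi,\psi) \in D^2 : |\varphi - \psi|_A \leq \beta \}. \]
This is a projection of the symmetric set of all sequences in $D$ whose pairwise distances are at most $\beta$. So $C_\beta$ defines a $\delta$-step if $n$ is large and $\beta$ is small.

If $f$ and $f'$ are sufficiently close, then $C \subseteq C_\alpha$, where $\alpha > 0$ is given in advance. Let $Q$ consist of the $(\varphi,\psi,\psi',\varphi')$ with
\[ (\varphi,\varphi') \in C, \quad (\varphi,\psi) \in C_{3\alpha}, \quad (\psi,\psi') \in C_{4\alpha}, \quad (\psi',\varphi') \in C_{3\alpha}. \]
We check that $Q$ projects onto each of these four sets.
\begin{itemize}
\item Given $(\varphi,\varphi') \in C$, take $\psi = \varphi$ and $\psi' = \varphi'$.
\item Given $(\varphi,\psi) \in C_{3\alpha}$, choose $\varphi'$ with $(\varphi,\varphi') \in C$ and take $\psi' = \varphi'$. The case of $(\psi',\varphi')$ is symmetric.
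\item Given $(\psi,\psi') \in C_{4\alpha}$, take $\varphi = (\psi+\psi')/2$ and choose $\varphi'$ with $(\varphi,\varphi') \in C$.
\end{itemize}
So $Q$ provides a $\delta$-walk of length 3 from $f$ to $f'$ when $\alpha$ is small.

For an arbitrary pair, consider the set of $(\varphi_0,\ldots,\varphi_m)$ with $(\varphi_0,\varphi_m) \in C$ and $|\varphi_k - \varphi_{k+1}|_A \leq 4/m$ for all $k$. It projects onto $C$, by linear interpolation. It also projects onto $D$ in each coordinate $k$: keep the sequence constant between $k$ and the nearer end, and interpolate linearly on the remaining part. This joins $f$ to $f'$ with gaps as small as we like.

\emph{The atomless probability algebra.} A copy is a random variable $X$ which is uniformly distributed on $2^{\mathbb{N}}$. The type of a family of copies is its joint distribution, so exchangeable sequences are indiscernible. Write $X|n$ for the first $n$ digits of $X$. Two copies are close if and only if the event $E = \{X|n \neq X'|n\}$ has small probability for a large $n$.

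Obtain $Y$ and $Y'$ from $X$ and $X'$ by independently resampling all digits after the first $n$. Then $(X,Y)$ and $(X',Y')$ are small steps. The variables $X|n$ and $X'|n$ have the same law and agree outside $E$, so they have the same conditional law on $E$. Define $Z_0,Z_1,\ldots$ as follows. Outside $E$ their first $n$ digits are those of $X$. On $E$ these digits are sampled independently from the common conditional law. All later digits are sampled independently and uniformly.

Both $(Y,Z_0,Z_1,\ldots)$ and $(Y',Z_0,Z_1,\ldots)$ are exchangeable. So $X,Y,Z_0,Y',X'$ is a walk of length 4 with small steps.

Finally, given any $X$ and $X'$, take an independent uniform variable $U$ on $[0,1]$. Let $X_t$ equal $X'$ if $U < t$, and $X$ otherwise. This is a continuous path of copies from $X$ to $X'$.
\end{proof}

\begin{coro}
Let $\mathcal{K}$ be the category of real Banach spaces, of complete metric spaces of diameter at most 1, or of probability algebras, with embeddings as morphisms. Let $F : \mathcal{K} \to \Sets$ be finitary. Then for any $f,f' : X \to Y$ there is a $g : Y \to Z$ with $F(gf) = F(gf')$.
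\end{coro}

\begin{proof}
Let $g$ embed $Y$ into a model $\M$ of the model completion $T$. The restriction of $F$ to $\Mod(T)$ is finitary. Each $x \in F(X)$ comes from a separable subobject $X_0$ of $X$, which we embed into the separable model $N$. By quantifier elimination and saturation, the restrictions of $gf$ and $gf'$ to $X_0$ extend to copies of $N$. These copies are identified by $F$, by Proposition \ref{three} and Theorem \ref{concrete}. So $F(gf)(x) = F(gf')(x)$.
\end{proof}

For Hilbert spaces the corresponding statement follows from \cite{CT}. Proposition \ref{three} also shows that Theorem \ref{reconstruction} applies to all three theories. For the probability algebra, that conclusion can alternatively be deduced from the automatic continuity of its automorphism group \cite{BBM}.

\subsection{$\mathrm{II}_1$ factors}
The $\mathrm{II}_1$ factors form an elementary class \cite{FHS}. The next result uses no information about their complete theories.

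\begin{theo}
If $T$ is the theory of a $\mathrm{II}_1$ factor, then $\Mod(T)$ is not finitely concrete. In particular, it is equivalent neither to the points of a Grothendieck topos nor to an abstract elementary class.
\end{theo}

\begin{proof}
Let $\iota : N \to \M$ be the inclusion of a separable model, and fix $\delta > 0$. The unitary group of $\M$ acts on the $\sim_\delta$-classes of copies by inner automorphisms. Let $H$ be the stabiliser of the class of $\iota$. We claim that $1-2q \in H$ for every projection $q \in \M$.

Each projection is a finite orthogonal sum of projections of small trace. So we may assume that the trace $\tau(q)$ is small and non-zero. Choose a projection $p \geq q$ with $\tau(p) = 2\tau(q)$. Let $G$ be the unitary group of $p\M p$, embedded in that of $\M$ by adding $1-p$. For $u \in G$ we have $\|u-1\|_2 \leq 2\tau(p)^{1/2}$. We may therefore assume that $d(\Ad(u)\iota,\iota) < \delta/2$ for all $u \in G$.

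Let $K$ be a separable model containing $N$ and $p$. By Lemma \ref{twosteps}, the class of $\Ad(u)\iota$ depends only on $\tp(u/K)$. So the $G$-orbit of the class of $\iota$ has at most $2^{\aleph_0}$ elements. The kernel $G_0$ of the action of $G$ on this orbit is a normal subgroup of index at most $2^{2^{\aleph_0}}$, and it is contained in $H$.

By saturation, $p\M p$ contains $\kappa$ commuting self-adjoint unitaries whose pairwise products have trace zero. Two of them lie in the same coset of $G_0$. Hence $G_0$ contains a self-adjoint unitary of $p\M p$ with trace zero. All such unitaries are conjugate in $G$, so $G_0$ contains $(p-2q) + (1-p) = 1-2q$. This proves the claim.

Since $\delta$ was arbitrary, $\Ad(1-2q)\iota \approx \iota$ for all $q$. If $q \in N$ is neither 0 nor 1, these two copies are distinct. Now apply Theorem \ref{concrete}.
\end{proof}

\subsection{Trees}
Bounded pointed complete $\mathbb{R}$-trees also form an elementary class \cite{CH}. The following result shows that a connected geometry is no obstacle to the existence of a topos.

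\begin{prop}
Every complete theory of bounded pointed $\mathbb{R}$-trees has a classifying topos.
\end{prop}

\begin{proof}
Let $M$ be a model with base point $o$. The point $o$ lies in every model, so it is robust. Let $b \neq a$ be a point of a segment $[o,a]$ in $M$. If $d(a,a') < d(a,b)$, then $b \in [o,a']$. Every model containing $a'$ contains this segment, so $b \in \acl(a')$. Thus $b$ is robust in $M$. The robust points are therefore dense in the tree, and Theorem \ref{topos} applies.
\end{proof}

\section{Questions and directions for future research}

We have characterised the theories with a classifying topos and the theories whose category of models is finitely concrete. Between these two properties lies the existence of a bare equivalence $\Mod(T) \simeq \pt(\E)$, with no generic model. Theorem \ref{dichotomy} settles this for $\aleph_0$-categorical theories with short walks, but we have no criterion for it in general. Such a criterion may have to take account of discontinuous isomorphisms between compact groups.

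The functors $D_{N,\delta}$ detect everything that finitary functors to sets can detect about embeddings into a saturated model. They do not describe the values of such functors on small models. Can Corollary \ref{sets} be refined to give a site for the whole category of these functors, the Scott topos of \cite{Henry, DL}?

It would also be useful to know which other theories have short walks. The theories of $L^p$ lattices and of the hyperfinite $\mathrm{II}_1$ factor are natural test cases.

Finally, our proof of Proposition \ref{chain} proceeds along a countable chain, and so uses the countability of the language. Does Theorem \ref{main} have a version for arbitrary languages?

\end{document}
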